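\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Near-Optimal Distributed Construction of\\ Vertex Failure Connectivity Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $f$-vertex fault-tolerant connectivity labeling lets one decide whether $s$ and $t$ are connected in $G\setminus F$, for $|F|\le f$, from the labels of $s$, $t$ and $F$ alone. Labels of $\Ot(f^2)$ bits are known for every $f$, but their constructions are centralized. A fast way for the network to compute its own labels has been known only for $f=1$ [Parter and Petruschka, DISC 2022].

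We show that every $n$-vertex network of diameter $D$ can compute such labels, of $\Ot(f^2)$ bits, in $\Ot(fD+f^2)$ rounds of the CONGEST model. This is $\Ot(D)$ rounds for any polylogarithmic number of faults. We also prove that $\Omega(fD)$ rounds are necessary, even for much longer labels. The existing schemes depend on connected components of subgraphs, which take $\widetilde\Omega(\sqrt n)$ rounds to compute even when $D=O(\log n)$. We avoid this barrier by merging the vertex sets that cannot communicate quickly, through random subtrees that are unlikely to contain a fault.
\end{abstract}

\section{Introduction}

An \emph{$f$-vertex fault-tolerant ($f$-VFT) connectivity labeling scheme} assigns a short label to each vertex of a graph $G$. A query $\langle s,t,F\rangle$, with $|F|\le f$ and $s,t\notin F$, asks whether $s$ and $t$ are connected in $G\setminus F$. It must be answered from the labels of $\{s,t\}\cup F$, with no access to $G$. The notion is due to Courcelle and Twigg \cite{CT07}. Dory and Parter \cite{DP21} handled edge faults in general graphs, and Parter and Petruschka \cite{PP22a} obtained polylogarithmic labels for two vertex faults. For general $f$, Parter, Petruschka and Pettie \cite{PPP24} gave labels of $\Ot(f^3)$ bits and an $\Omega(f)$ lower bound. The length was reduced to $\Ot(f^2)$ by Long, Pettie and Saranurak \cite{LPS25}, and Long \cite{Lon26} recently matched this deterministically.\footnote{The notation $\Ot$ and $\widetilde\Omega$ hides factors polylogarithmic in $n$, with exponents independent of $f$.}

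These labels are meant to be held by the vertices of a network, so it is natural to ask the network to compute them. For edge faults this is easy. The sketch-based labels of \cite{DP21} need only subtree sums on a BFS tree, and take $\Ot(D)$ rounds for any $f$, where $D$ is the diameter. For vertex faults, \cite{PP22a} gave an $\Ot(D)$-round construction for $f=1$. Their $2$-VFT labels take $\Ot(n^2)$ centralized time. They expressed hope for a distributed implementation, and noted that the known structures for many faults rest on centralized tools. To our knowledge, no construction in a sublinear number of rounds has been given for any $f\ge2$. We address the following question.
\begin{quote}
\emph{How many rounds does a network need to compute its own $f$-VFT connectivity labels?}
\end{quote}

\paragraph{The $\sqrt n$ Barrier.}
One failed vertex can break a BFS tree into too many pieces for a short label to describe. The schemes for general $f$ therefore use a hierarchy of low-degree trees, following Duan and Pettie \cite{DP20}. These trees can be very deep, and the hierarchy consists of the connected components that remain after deleting certain vertices. Computing the components of a given subgraph requires $\widetilde\Omega(\sqrt n)$ rounds even when $D=O(\log n)$ \cite{DHK12}. So an implementation that relies on a general routine for components cannot approach $\Ot(D)$ rounds.

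\paragraph{Additional Related Work.}
Edge faults now admit deterministic labels of $O(\log^2n)$ bits \cite{LPS26}. Low-degree decompositions have a fast sequential algorithm \cite{BFSW26}. In the distributed setting, cut vertices and cut pairs can be found in $\Ot(D)$ rounds \cite{PP22b}, and a vertex cut of size $k$ in $k^3\cdot\Ot(D+\sqrt n)$ rounds \cite{JM23}. Those algorithms search for cuts, whereas a labeling must prepare for every fault set.

\subsection{Our Contribution}

\begin{theorem}[Distributed $f$-VFT Labels]\label{thm:main}
For every $f\ge1$, there is a randomized CONGEST algorithm that computes $f$-VFT connectivity labels of $\Ot(f^2)$ bits in $\Ot(fD+f^2)$ rounds, on any connected $n$-vertex graph of diameter $D$. Each query is answered correctly with high probability, in $\poly(f,\log n)$ time.
\end{theorem}

The length matches that of \cite{LPS25,Lon26} up to polylogarithmic factors. For polylogarithmic $f$ we get polylogarithmic labels in $\Ot(D)$ rounds, as was known for one fault. In contrast to edge faults, the product $fD$ cannot be avoided.

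\begin{theorem}[Lower Bound]\label{thm:lower}
There is a constant $C$ such that the following holds whenever $f\ge2$, $D\ge4$ and $n\ge Cf^2D(fD\log n+b)$. Suppose a CONGEST algorithm computes $f$-VFT labels of at most $b$ bits on all $n$-vertex graphs of diameter at most $D$, and each query is answered correctly with probability at least $2/3$. Then it needs at least $\lfloor f/2\rfloor(\lfloor D/2\rfloor-1)-1$ rounds.
\end{theorem}

Thus, for $n$ large enough compared with $f$ and $D$, the round complexity is $\widetilde\Theta(fD)$ whenever $f=\Ot(D)$. We do not know whether the additive term $f^2$ is needed when $f$ is much larger than $D$.

\paragraph{Techniques and Their Sources.}
Our hierarchy has the same shape as that of \cite{PPP24}: its parts have small boundaries, and its trees have low degree outside a set that avoids the faults. We build it by repeated matchings, an idea used for low-degree spanning trees in \cite{DHIN19}. The labels combine vertex sampling \cite{DK11} with linear-algebraic decoding in the spirit of \cite{PT11,DP21}. Cutting a BFS tree where it becomes congested comes from work on low-congestion shortcuts \cite{GH21}. The lower bound uses the moving-cut method \cite{PR00,DHK12}.

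There are two new ingredients. The first is a dichotomy, Lemma~\ref{lem:dichotomy}: each connected set either gets a fast communication tree or is merged through a random subtree of the BFS tree. The second is a construction of the hierarchy that tolerates these forced merges (Section~\ref{sec:hier}).

\subsection{Preliminaries}\label{sec:prelim}

The network $G=(V,E)$ is connected, and $1\le f\le n$. A \emph{word} has $O(\log n)$ bits, and each vertex has a unique one-word ID. In a CONGEST round, every edge carries one word in each direction. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$, and $C$ denotes a sufficiently large constant. We use polynomially many such events and assume that all of them occur. We fix a BFS tree $T$. Computing it also gives all vertices $n$ and a $2$-approximation of $D$.

\paragraph{Virtual Nodes.}
We will add \emph{virtual nodes} to the network. A \emph{node} is a vertex of $G$ or a virtual node. A virtual node is adjacent only to vertices of $G$. It is simulated by a \emph{host}, which is a $T$-ancestor of all its neighbors, and its edges are routed along $T$. The \emph{load} is the largest number of virtual edges routed through one edge of $T$. It will always be $\Ot(1)$.

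In a \emph{wide round}, every real or virtual edge carries $D$ words. With load $\ell$, all streams can advance one hop in $O(\ell+1)$ rounds. By pipelining, a wide round takes $\Ot(D)$ rounds.

There are two kinds of virtual nodes. A \emph{relay} serves only for communication. An \emph{anchor} represents a connected subgraph of $G$, as explained in Section~\ref{sec:labels}.

\paragraph{Backbones.}
A \emph{backbone} for a node set $P$ is a rooted tree of real and virtual edges whose nodes are $P$ and some relays. Its root is the \emph{leader} of $P$. Suppose disjoint sets have disjoint backbones of depth $\Ot(f)$. Each set can compute a coordinate-wise sum or minimum of $B$-word vectors held by its nodes, or collect the $B$ smallest distinct keys they hold, and deliver the result to all its nodes. By pipelining, this takes $\Ot(f)+O(B/D)$ wide rounds, that is, $\Ot(fD+B)$ rounds.

\paragraph{Cutting the BFS Tree.}
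Suppose some vertices are marked, and let $c\ge1$ be an integer. Going up $T$, each vertex adds its own mark to the counts sent by its children. If the result is at least $c$, or the vertex is the root, it becomes a \emph{top} and sends $0$ to its parent. Otherwise it sends the result. Deleting the parent edges of the tops partitions $T$ into subtrees, called \emph{pieces}.

\begin{observation}\label{obs:cut}
With $k$ marks there are at most $1+k/c$ pieces. Every edge of a piece has fewer than $c$ marks of that piece below it. Hence we can attach each marked vertex to $O(1)$ new virtual nodes hosted by the top of its piece, in $O(cD)$ rounds, while increasing the load by $O(c)$.
\end{observation}

\section{Labels from a Hierarchy of Regions}\label{sec:labels}

We first define the structure that we need and derive labels from it. The distributed computation is in Section~\ref{sec:dist}. The parameters are $L=O(\log n)$, $\Delta=O(\log^2n)$ and $K=\Ot(f)$.

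\begin{definition}\label{def:hier}
A \emph{hierarchy} consists of the following.
\begin{itemize}
\item A set of \emph{exposed} vertices and a set of anchors. The neighbors of each anchor lie in one connected subgraph of $G$ whose vertices are all exposed.
\item A rooted tree of \emph{regions}. Each region has a level in $\{1,\dots,L\}$, larger than the levels of its children.
\item For each region $\rho$, a rooted tree $\tau_\rho$ made of edges of $G$ and anchor edges. The node sets $\core(\rho)$ of these trees partition the vertices and anchors.
\end{itemize}
Let $V(\rho)$ be the union of the cores of $\rho$ and its descendants. The \emph{boundary} $B(\rho)$ is the set of vertices outside $V(\rho)$ with a $G$-neighbor in $V(\rho)$. We require:
\begin{enumerate}[(H1)]
\item If $\sigma$ is a child of $\rho$, then $B(\sigma)\subseteq\core(\rho)\cup B(\rho)$. Also, some edge of $G$, called the \emph{port} of $\sigma$, joins $V(\sigma)$ to $\core(\rho)$.
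\item $|B(\rho)|\le K$ for every region $\rho$.
\item Every unexposed vertex has degree at most $\Delta$ in its tree.
\end{enumerate}
\end{definition}

By (H1), $B(\rho)$ lies in the cores of proper ancestors of $\rho$. In particular, every edge of $G$ lies in one core, or joins the cores of a region and one of its ancestors. Call a fault set $F$ \emph{safe} if it contains no exposed vertex.

\begin{observation}\label{obs:safe}
Let $F$ be safe.
\begin{enumerate}[(1)]
\item The vertices of a component of $\tau_\rho\setminus F$ are connected in $G\setminus F$.
\item If $V(\rho)\cap F=\emptyset$, then the vertices of $V(\rho)\cup(B(\rho)\setminus F)$ are connected in $G\setminus F$.
\end{enumerate}
\end{observation}
\begin{proof}
The neighbors of an anchor are connected through exposed vertices, which gives (1). Part (2) follows from (1) by induction, using the ports.
\end{proof}

The goal of this section is the following.

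\begin{lemma}\label{lem:labels}
Given a hierarchy, one can assign labels of $\Ot(f^2)$ bits that reveal whether $F$ is safe, and that answer each query with a safe $F$ correctly w.h.p.
\end{lemma}

\paragraph{Construction of the Labels.}
Set
\[
M=(f+2)L+f\Delta,\qquad p=\frac1{2f},\qquad \lambda=\lceil C(Mp+\log n)\rceil,\qquad J=\lceil4\lambda/p^2\rceil=\Ot(f^2).
\]
Draw independent samples $A_1,\dots,A_J\subseteq V$, each containing every vertex independently with probability $p$. Let $\FF$ be a prime field of sufficiently large size $\poly(n)$.

A region $\rho$ has two kinds of \emph{links}. Each child $\sigma$ is a link with vertex set $B(\sigma)$. Each edge $uv$ of $G$ with $u\in\core(\rho)$ and $v\in\core(\rho)\cup B(\rho)$ is a link with vertex set $\{u,v\}$. We write $B(\ell)$ for the vertex set of a link $\ell$, so $B(\ell)\subseteq\core(\rho)\cup B(\rho)$.

For every link $\ell$ and index $j$, independently choose $c_{\ell,j}\in\FF^V$ uniformly among the vectors that are supported on $B(\ell)\cap A_j$ and whose entries sum to zero. Define
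\[
d_{\rho,j}=\sum_{\ell\text{ link of }\rho}c_{\ell,j},
\]
with value zero on anchors. The \emph{address} of a vertex in $\core(\rho)$ is the ID of $\rho$ together with its DFS number in $\tau_\rho$. The label of a vertex $x$ stores:
\begin{enumerate}
\item Its address, whether it is exposed, and the indices $j$ with $x\in A_j$.
\item For each region $\rho$ with $x\in V(\rho)$:
\begin{itemize}
\item the IDs of $\rho$ and its parent, and the addresses of the vertices of $B(\rho)$;
\item the entries $c_{\rho,j}(v)$ and $d_{\rho,j}(v)$, for all $j$ and all $v\in B(\rho)\cap A_j$;
\item the sum of $d_{\rho,j}$ over $\core(\rho)$, for all $j$.
\end{itemize}
\item If $x\in\core(\rho)$ is unexposed, then for $y=x$ and for each child $y$ of $x$ in $\tau_\rho$: the DFS interval of the subtree of $y$, and the sum of $d_{\rho,j}$ over this subtree, for all $j$.
\end{enumerate}

\paragraph{Label Size.}
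W.h.p., each vertex belongs to $O(Jp)=\Ot(f)$ samples. By (H2), item 2 takes $K\cdot\Ot(f)+O(J)$ words for each of at most $L$ regions. By (H3), item 3 takes $O(\Delta J)$ words. The total is $\Ot(f^2)$ bits.

\paragraph{Decoding Algorithm.}
Consider a query $\langle s,t,F\rangle$ with $F$ safe. A region $\rho$ is \emph{affected} if $V(\rho)$ meets $F\cup\{s,t\}$. The \emph{fragments} are the components of $\tau_\rho\setminus F$ over all affected $\rho$. There are at most $M$ of them. A link of an affected region is \emph{intact} if it is an edge or an unaffected child. All its vertices lie in affected cores. Let $Q$ be the graph on the fragments in which two fragments are adjacent if both meet $B(\ell)$ for some intact link $\ell$.

\begin{claim}\label{cl:Q}
The vertices $s,t$ are connected in $G\setminus F$ iff their fragments are connected in $Q$.
\end{claim}
\begin{proof}
The ``if'' direction is Observation~\ref{obs:safe}. For the converse, take an $s$-$t$ path in $G\setminus F$. An edge of the path between two vertices of affected cores is an intact link. Every vertex outside the affected cores lies in $V(\sigma)$ for an unaffected child $\sigma$ of an affected region, and $B(\sigma)$ lies in affected cores. So a maximal subpath outside the affected cores stays in one such $V(\sigma)$. The vertices just before and after it belong to the intact link $\sigma$.
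\end{proof}

The decoder does not know $Q$, but it can compute random vectors in the span of its edges. Take an affected region $\rho$ and an index $j$ with $A_j\cap F=\emptyset$. The vector
\[
d_{\rho,j}-\sum_{\sigma\text{ affected child of }\rho}c_{\sigma,j}
\]
is the sum of $c_{\ell,j}$ over the intact links of $\rho$, and it vanishes on $F$. Summing its entries within each fragment gives a vector $e_{\rho,j}$ indexed by the fragments.

The labels determine $e_{\rho,j}$. Indeed, the highest node of a fragment is the root of its tree or a child of a fault. The fragment is the subtree of this node minus the subtrees of the highest faults below it. So items 2 and 3 give the sum of $d_{\rho,j}$ over each fragment of $\tau_\rho$. The DFS intervals also locate the fragment of any non-faulty address in an affected core. The remaining terms, namely $d_{\rho,j}$ on $B(\rho)$ and the vectors $c_{\sigma,j}$, are stored entry by entry with their addresses.

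Let $\mathcal W$ be the span of all the vectors $e_{\rho,j}$, and let $X_s,X_t$ be the fragments of $s,t$. The decoder answers ``connected'' iff $\one_{X_s}-\one_{X_t}\in\mathcal W$. By Claim~\ref{cl:Q}, the next claim completes the proof of Lemma~\ref{lem:labels}.

\begin{claim}
W.h.p., $\mathcal W$ equals the span $\mathcal W^*$ of the vectors $\one_X-\one_Y$ over the edges $XY$ of $Q$.
\end{claim}
\begin{proof}
The fragments that meet an intact link are pairwise adjacent in $Q$, and its coefficients sum to zero. Hence $\mathcal W\subseteq\mathcal W^*$.

Fix a spanning forest of $Q$, with $k<M$ edges. These edges give a basis of $\mathcal W^*$. For the $i$th edge, choose an intact link $\ell_i$ of a region $\rho_i$, and vertices $u_i,w_i\in B(\ell_i)$ in its two fragments. The pairs $u_iw_i$ form a forest on at most $2M$ vertices. Say that sample $j$ \emph{serves} $i$ if it contains $u_i,w_i$ and avoids $F$. This has probability at least $p^2(1-p)^f\ge p^2/2$.

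By Chernoff bounds, w.h.p.\ every $i$ is served by at least $\lambda$ samples. Also w.h.p., every sample contains at most $\lambda$ vertices of the forest, and so serves fewer than $\lambda$ indices. By Hall's theorem, there are distinct $j(1),\dots,j(k)$ such that $j(i)$ serves $i$.

Write the vectors $e_{\rho_i,j(i)}$ in the chosen basis. Their determinant is a polynomial of degree at most $k$ in the free coordinates of the vectors $c_{\ell,j}$. It is not the zero polynomial: setting $c_{\ell_i,j(i)}=\one_{u_i}-\one_{w_i}$ and all other vectors to zero gives the basis itself. By the Schwartz--Zippel lemma, it vanishes with probability at most $M/|\FF|$.
\end{proof}

\section{Distributed Computation of the Labels}\label{sec:dist}

\subsection{Technical Overview}

We build the hierarchy from the bottom up. In each phase, low-degree trees called clusters are merged in pairs, so degrees grow slowly. A cluster that finds no partner becomes the core of a region. Two clusters may be joined only through an old region. In that case we dissolve some of the regions inside it and reuse their cores. A cluster that would get a large boundary is instead attached to a randomly exposed vertex, whose degree we need not control.

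The difficulty is that a cluster or a region may be long and thin. It can try to communicate over $T$, but many sets may compete for the same tree edges. The key point is that a set which remains slow must meet many congested pieces of $T$. We activate each piece with probability about $1/f$ or less, up to logarithmic factors, and expose its vertices. The slow set then meets an activated piece, and all sets that choose the same piece are merged through an anchor. Since the pieces are congested, there are few anchors compared with the number of sets. Each set therefore either becomes fast or takes part in a step that shrinks the number of sets.

Throughout this section,
\[
\eta=\Theta\Big(\frac1{f\log^3n}\Big)\le\frac18,\qquad
\mu=\lceil4C\eta^{-1}\ln n\rceil,\qquad r=\Theta(\mu\log n),\qquad K=\mu .
\]
The constant in $\eta$ is sufficiently small and the constant in $r$ is sufficiently large. Note that $r=\Ot(f)$ and $\eta r=\Ot(1)$. To \emph{activate} a piece means to expose all its vertices. Only pieces that contain a mark are activated.

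\subsection{A Shallow Backbone or an Anchor}

\begin{lemma}\label{lem:dichotomy}
Let $P_1,\dots,P_N$ be disjoint sets of vertices and anchors, each inducing a connected subgraph. Suppose they have disjoint backbones of depth at most $R=O(r\log n)$. In $\Ot(fD)$ rounds, w.h.p.\ each $P_i$ obtains one of the following:
\begin{enumerate}[(a)]
\item a backbone of depth at most $r$; or
\item one edge from a vertex of $P_i$ to a new anchor $a$, and a backbone for $P_i\cup\{a\}$ of depth at most $R+r$, rooted at $a$.
\end{enumerate}
The new backbones are disjoint except at shared anchors. The neighbors of each new anchor lie in one activated piece. The expected number of new anchors is at most $N/4$. Each vertex is exposed with probability at most $\eta$, and the load grows by $\Ot(1)$.
\end{lemma}

\begin{proof}
Assume $N\ge1$. All counts and choices within a set are made over its given backbone.

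\smallskip\noindent\textbf{Step (1): Reducing the number of delegates.}
Initially all vertices of a set are its \emph{delegates}. We go through the powers of two $m$ with $\mu\le m<2n$, in decreasing order. Before scale $m$, every set that is not yet \emph{stuck} has at most $m$ delegates. Those with more than $m/2$ delegates participate.

The participants mark their delegates. We cut $T$ with threshold $c_1=\Theta(\log^2n)$, and activate each piece independently with probability $C\ln n/m$. The top of each piece selects one delegate of each participant present in it. By counting the selected delegates, each participant learns how many pieces its delegates meet.
\begin{itemize}
\item If they meet at most $m/2$ pieces, then in each of these pieces we create a relay adjacent to the set's delegates there. Only the selected delegates remain delegates.
\item Otherwise the set becomes stuck. W.h.p.\ one of its delegates lies in an activated piece. The set chooses one such vertex as its \emph{target}.
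\end{itemize}
Each vertex is exposed in this step with probability at most $\sum_mC\ln n/m\le\eta/2$. By Observation~\ref{obs:cut}, the expected number of activated pieces is at most
\[
\sum_m\frac{C\ln n}{m}\Big(1+\frac{Nm}{c_1}\Big)\le\frac\eta2+\frac N{16}\le\frac N8 ,
\]
when the constant in $c_1$ is large enough.

A set that never becomes stuck ends with fewer than $\mu$ delegates. A set consisting of one anchor is trivial, so assume it contains a vertex. Together with its new relays, the set induces a connected graph in which every node is within $O(\log n)$ hops of a delegate. A connected graph covered by $\mu$ balls of radius $O(\log n)$ has diameter $O(\mu\log n)$. A BFS in this graph gives outcome (a).

\smallskip\noindent\textbf{Step (2): Finding an anchor close to the leader.}
Each stuck set marks the vertices $w_1,\dots,w_q$ on the backbone path from its leader to its target $w_q$. Here $q\le R+1$. Virtual nodes are never adjacent to each other, so the leader is within one hop of $w_1$, and consecutive $w_i$ are within two hops.

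We cut $T$ with threshold $c_2=\lceil8\eta(R+1)\rceil=\Ot(1)$. For each piece and each stuck set with marks in it, we create a relay adjacent to these marks. We then activate each piece independently with probability $\eta/2$. The expected number of activated pieces is at most $(\eta/2)(1+N(R+1)/c_2)\le N/8$.

Consider the following walk. Start at $w_1$. From the current vertex, use a relay to jump to the last $w_i$ in the same piece. Then move to $w_{i+1}$ and repeat, until $w_q$ is reached. The walk spends at most four hops per piece, and never returns to a piece it has left. It does not depend on the activations of this step.

If the walk visits at most $\mu$ pieces, the target is within $4\mu$ hops of the leader. Otherwise, w.h.p.\ one of its first $\mu$ pieces is activated. In both cases, within $4\mu$ hops of the leader there is a vertex $y$ of the set that was marked in an activated piece, in one of the two steps. The set finds such a $y$ by a BFS over its own nodes and relays. It attaches $y$ to the anchor of that piece, which is created by the top when first requested.

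Every node of the set is now within $R+4\mu+1\le R+r$ hops of the anchor. A BFS from the anchor gives outcome (b).

\smallskip
There is at most one anchor per activated piece, which gives the bound $N/4$. We used $O(\log n)$ cuts with thresholds $\Ot(1)$, $O(\log n)$ backbone operations, and BFS explorations of depth $\Ot(f)$. This gives the bounds on the load and the time.
\end{proof}

\subsection{Spanning Forests with Anchors}

The next lemma takes the place of computing connected components. Its trees can be arbitrarily deep.

\begin{lemma}\label{lem:forest}
Let $H$ be a graph made of edges of $G$ and anchor edges, in which every component contains a vertex. In $\Ot(fD)$ rounds and with $O(\log^2n)$ calls to Lemma~\ref{lem:dichotomy}, w.h.p.\ we can add new anchors to $H$ and compute a spanning tree of each component of the resulting graph, such that:
\begin{enumerate}[(1)]
\item The trees have disjoint backbones of depth at most $r$.
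\item Each tree is rooted, and each node knows its DFS interval.
\item At any later time, if the nodes hold $B$-word vectors, every node can learn the sum over its subtree in $\Ot(fD+B)$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
We run $O(\log n)$ Bor\r{u}vka iterations, starting from singletons. At the start of each iteration, every cluster has a backbone of depth at most $r$.

Each cluster selects an outgoing edge of $H$, if it has one, and flips a coin. A tail whose edge leads to a head merges into that head along the edge. Joining their backbones gives depth at most $3r+1$.

To restore the depth, we declare all clusters unsettled and repeat the following $O(\log n)$ times. Apply Lemma~\ref{lem:dichotomy} to the unsettled clusters. Those with outcome (a) become settled. Those with outcome (b) that share an anchor merge, along their edges to it, into one unsettled cluster. The expected number of unsettled clusters drops by a factor of four each time, so w.h.p.\ none remains. The depth grows by only $r$ per repetition, so it stays $O(r\log n)$, as the lemma requires.

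A cluster with an outgoing edge merges into a head with probability at least $1/4$. Merging through anchors never increases the number of clusters with an outgoing edge. So w.h.p.\ no such cluster remains at the end. The merge edges form the required forest, and (1) holds.

The nodes remember the history of the computation. It consists of $O(\log^2n)$ steps of \emph{star merges}: some clusters, the tails, attach by one edge each to a central cluster, which may be a new anchor. Every cluster in the history has a backbone of depth $\Ot(f)$.

Given weights on the nodes, we compute the total weight on each side of every tree edge by undoing the merges in reverse order. We modify the weights so as to keep the following invariant. For each tree edge inside a current cluster, the weights of its two sides within that cluster equal the original weights of its two sides in the final tree. To undo a star merge, compute the weight $W$ of the merged cluster and the weight $W_P$ of each tail $P$. If $P$ is attached by the edge $uv$, with $u\in P$, then the sides of $uv$ have weights $W_P$ and $W-W_P$. Add $W-W_P$ to $u$ and $W_P$ to $v$. This preserves the invariant, and takes $\Ot(fD+B)$ rounds per step.

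Root each tree at its vertex of smallest ID. Using the indicator of the root as the weight orients all edges, which gives (3). Unit weights give the subtree sizes. From them, each node computes the difference between its DFS number and that of each child. We then replay the history forwards, keeping in each cluster numbers that have the correct differences on its tree edges. At a merge, each tail adds one constant to all its numbers so as to satisfy its merge edge. A final shift gives the root number zero, which proves (2).
\end{proof}

\subsection{Construction of the Hierarchy}\label{sec:hier}

\begin{lemma}\label{lem:hier}
In $\Ot(fD)$ rounds, w.h.p.\ we can compute a hierarchy. Each vertex is exposed with probability at most $1/(2f)$. Each set $V(\rho)$ has a backbone of depth at most $r$, and its nodes know $B(\rho)$. Each tree $\tau_\rho$ comes from a call to Lemma~\ref{lem:forest} made for the level of $\rho$.
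\end{lemma}

We maintain a graph $H$, initially $(V,\emptyset)$, and a forest of regions, initially empty. A vertex or anchor is \emph{active} if it lies in no core. A \emph{root region} is a root of this forest. The invariants are:
\begin{enumerate}[({I}1)]
\item Each $\core(\rho)$ is a component of $H$, spanned by $\tau_\rho$.
\item The regions satisfy (H1) and (H2), and the boundary of each root region is active.
\item Each $V(\rho)$ has a backbone of depth at most $r$, and its nodes know $B(\rho)$. Each vertex of $B(\rho)$ has a designated \emph{contact edge} of $G$ into $V(\rho)$.
\end{enumerate}
Regions of the same level are disjoint, and so are root regions. Either family can use its backbones in parallel.

\paragraph{Dissolving a Region.}
Let $\rho$ be a root region, and let $z,z'$ be vertices of $V(\rho)$. The procedure $\mathsf{Dissolve}(\rho,z,z')$ connects $z$ and $z'$ in $H$. Initially $z$ and $z'$ are \emph{requested}. We go through $\rho$ and its descendants from high levels to low levels. A region $\sigma$ is \emph{opened} if $V(\sigma)$ contains a requested vertex. If an opened region $\sigma$ is not $\rho$, we add its port to $H$ and request the endpoint of the port in $V(\sigma)$.

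Finally, we delete the opened regions. Their cores become active, and their unopened children become root regions. The procedure takes $O(L)$ backbone operations, and can run in many root regions at once.

\begin{claim}\label{cl:dissolve}
After $\mathsf{Dissolve}(\rho,z,z')$, the opened cores form a connected subgraph of $H$ that contains $z$ and $z'$. Each vertex gains at most $2L+2$ edges, and the invariants are preserved.
\end{claim}
\begin{proof}
Every requested vertex lies in an opened core, and the parent of every opened region other than $\rho$ is opened. We show by induction that the opened cores inside an opened $V(\sigma)$ are connected in $H$. For each opened child $\sigma'$, this holds inside $V(\sigma')$. The port of $\sigma'$ joins a requested vertex of $V(\sigma')$ to $\core(\sigma)$, which completes the induction.

After $\sigma$ is processed and before its descendants are, $V(\sigma)$ contains at most $L+2$ requested vertices. These are $z$, $z'$, and one vertex for each of $\sigma$ and its ancestors. Hence $\sigma$ has at most $L+2$ opened children. A vertex of $\core(\sigma)$ gains only ports of these children and ports of the at most $L$ regions containing it.

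A surviving region keeps all its descendants, so its vertex set and boundary do not change. The boundary of a new root region lies in opened cores and in $B(\rho)$, so it is active.
\end{proof}

\paragraph{The Phases.}
We run phases $i=1,\dots,L$, for a sufficiently large $L=\Theta(\log n)$. Each phase has three steps.

\bigskip\noindent\textbf{Step (1): Computing clusters.}
Apply Lemma~\ref{lem:forest} to the active part of $H$, and add the new anchors and their edges to $H$. The resulting trees are the \emph{clusters} of this phase. All of them are initially \emph{free}.

\bigskip\noindent\textbf{Step (2): Pairing clusters.}
We perform $L$ passes. In each pass there are two kinds of \emph{candidates}:
\begin{itemize}
\item an edge of $G$ between two different free clusters;
\item a triple $(\rho,u,w)$, where $\rho$ is a root region and $u,w\in B(\rho)$ lie in different free clusters.
\end{itemize}
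Two candidates conflict if they share a cluster or a region. We select a maximal conflict-free set of candidates. A selected edge is added to $H$. For a selected triple, let $uz$ and $wz'$ be the contact edges of $u$ and $w$. We add both to $H$ and run $\mathsf{Dissolve}(\rho,z,z')$. The two clusters of a selected candidate form a \emph{pair} and cease to be free. Reactivated nodes do not belong to any free cluster.

The selection uses Luby's algorithm \cite{Lub86}. In each iteration, the remaining candidates draw random priorities, and those that beat all conflicting candidates are selected. Then they and the candidates conflicting with them are removed. Since there are $\poly(n)$ candidates, $O(\log n)$ iterations suffice w.h.p. The leader of $\rho$ simulates all triples of $\rho$. Through the backbone and the contact edges, it exchanges $O(1)$ words with each of the at most $K$ boundary vertices. This lets it learn their clusters, report the best priority involving each of them, and learn the best priority at each of their clusters. So an iteration takes $\Ot(fD)$ rounds.

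\begin{claim}\label{cl:indep}
After Step (2), no edge of $G$ joins two free clusters, and no root region has a boundary that meets two free clusters.
\end{claim}
\begin{proof}
The first statement holds after one pass, by maximality. Call a root region \emph{shared} if its boundary meets two free clusters. A region that is shared after a pass was not a root before it: otherwise it would have been dissolved, or would contradict maximality. So it is a proper descendant of a root region used in that pass, which was shared. Hence the largest level of a shared region decreases in every pass.
\end{proof}

\noindent\textbf{Step (3): Handling the free clusters.}
For each free cluster $P$, let $W(P)$ be the union of $P$ and the sets $V(\sigma)$, over the root regions $\sigma$ whose boundary meets $P$. For each such $\sigma$, choose an edge of $G$ from $V(\sigma)$ to $P$ as its port. Joining backbones along these ports gives $W(P)$ a backbone of depth at most $3r+1$.

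By Claim~\ref{cl:indep} and (I2), the sets $W(P)$ are disjoint and pairwise non-adjacent. Every vertex on the boundary of $W(P)$ is active and is connected in $H$ to a pair.

Now every active vertex exposes itself independently with probability $\eta$. We distinguish three cases.

\smallskip\noindent\textit{Case 1: The boundary of $W(P)$ contains an exposed vertex $v$.}
Add to $H$ one edge $zv$ of $G$ with $z\in W(P)$.

\smallskip
The boundaries were fixed before these exposures. So w.h.p., every set $W(P)$ outside Case 1 has at most $K$ boundary vertices. Apply Lemma~\ref{lem:dichotomy} to all these sets.

\smallskip\noindent\textit{Case 2: $W(P)$ has outcome (b).}
Add the new anchor and its edge to $H$. Let $z\in W(P)$ be the endpoint of this edge.

\smallskip\noindent\textit{Case 3: $W(P)$ has outcome (a).}
Create a region $\rho$ of level $i$ with core $P$, whose tree is the one from Step (1). Its children are the root regions inside $W(P)$, so $V(\rho)=W(P)$. Keep the new backbone, and use it to collect $B(\rho)$ and choose contact edges.

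\smallskip
In Cases 1 and 2, it remains to connect $z$ to $P$. If $z\notin P$, then $z\in V(\sigma)$ for a root region $\sigma$ inside $W(P)$. We add the port of $\sigma$ to $H$ and run $\mathsf{Dissolve}(\sigma,z,z')$, where $z'$ is the endpoint of the port in $V(\sigma)$.

\begin{proof}[Proof of Lemma~\ref{lem:hier}]
\emph{Invariants.} In Case 3, no edge has been added at $P$ since Step (1), so (I1) holds. The boundary of a child was active, so it lies in $P$ or outside $W(P)$. This gives (H1). The boundary of the new region meets no free cluster, so it stays active. No other root region has a boundary vertex in $P$. Properties (H2) and (I3) hold by construction. All other changes are covered by Claim~\ref{cl:dissolve}, or add edges between nodes that end up active.

\emph{Termination.} Suppose Step (1) produces $N$ clusters. At the end of the phase, every active component of $H$ contains a pair or an anchor created in Case 2. There are at most $N/2$ pairs, and at most $N/4$ such anchors in expectation. Step (1) of the next phase only merges components. So the expected number of clusters drops by a factor of $3/4$ per phase, and w.h.p.\ nothing is active after $L$ phases. Root regions then have empty boundaries. Since $G$ is connected, there is exactly one of them.

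\emph{Degrees.} Anchor edges are incident only to exposed vertices. In one phase, a vertex is reactivated at most once, and gains at most $2L+2$ edges inside that call to $\mathsf{Dissolve}$. Each cluster joins at most one pair or falls into one case of Step (3), so an unexposed vertex gains only $O(1)$ other edges. Its degree in $H$ is therefore $O(L^2)$, which gives (H3).

\emph{Exposure and time.} There are $O(\log^3n)$ calls to Lemma~\ref{lem:dichotomy}, and $L$ further rounds of exposure in Step (3). Each exposes a given vertex with probability at most $\eta$, whatever happened earlier. By the choice of $\eta$, the total is at most $1/(2f)$. The same count shows that the load stays $\Ot(1)$. The algorithm consists of $\Ot(1)$ operations of $\Ot(fD)$ rounds each.
\end{proof}

\subsection{Computing the Labels}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a hierarchy by Lemma~\ref{lem:hier}. All vertices now know their addresses. Each vertex chooses its samples privately, as a list of $\Ot(f)$ indices. We compute the labels of Section~\ref{sec:labels}, treating the $L$ levels one after another in each of the following steps.

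\smallskip\noindent\textbf{Step (1): Coefficients.}
The leader of each region $\sigma$ collects the addresses and sample lists of $B(\sigma)$. It draws the vectors $c_{\sigma,j}$ and broadcasts all this data to $V(\sigma)$. The data consists of $\Ot(f^2)$ words. Each vertex of $B(\sigma)$ receives its own entries over its contact edge. For a link that is an edge, the two endpoints exchange their lists, and one of them draws the coefficients and sends them to the other.

\smallskip\noindent\textbf{Step (2): The vectors $d_{\rho,j}$.}
A vertex of $\core(\rho)$ computes its entries locally, by adding those of the links of $\rho$ that contain it. The entries on $B(\rho)$ form a table of $\Ot(f^2)$ words. Every contribution to this table is known to the leader of a child, or to the endpoint in $\core(\rho)$ of an edge link. One sum over the backbone of $V(\rho)$ computes and distributes the table. Another does the same for the totals over $\core(\rho)$.

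\smallskip\noindent\textbf{Step (3): Subtree sums.}
Apply Lemma~\ref{lem:forest}(3) with vectors of $J$ words. Each node then sends its sums and its DFS interval to its parent in $\tau_\rho$.

\smallskip
These steps take $\Ot(fD+f^2)$ rounds. We repeat the whole construction independently $\Theta(\log n)$ times and concatenate the labels. A fixed fault set is safe in each copy with probability at least $1/2$, so w.h.p.\ it is safe in some copy. The decoder recognizes the first such copy from the labels of $F$. This choice is independent of the samples and coefficients, so by Lemma~\ref{lem:labels} the answer is correct w.h.p. Decoding is Gaussian elimination on a matrix of size $\poly(f,\log n)$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g=\lfloor f/2\rfloor$, $d=\lfloor D/2\rfloor-1$ and $k=\lfloor(n-2g-1)/(2gd)\rfloor$. We encode a uniformly random string $x\in\{0,1\}^k$ in a graph.

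\paragraph{The Graph.}
Take $k$ paths, each with vertices at positions $-gd,\dots,-1,1,\dots,gd$. The edge between positions $-1$ and $1$ of path $i$ is present iff $x_i=1$. At each of the positions $\pm d,\pm2d,\dots,\pm gd$, add a \emph{hub} adjacent to the $k$ path vertices at that position. Add an \emph{apex} adjacent to all hubs, and attach leaves to it until there are $n$ vertices. Every vertex is within $d+1$ hops of the apex, so the diameter is at most $D$.

Let $F$ be the set of the $2g\le f$ hubs, and let $s_i,t_i$ be the ends of path $i$. Then $s_i$ and $t_i$ are connected in $G\setminus F$ iff $x_i=1$.

\paragraph{The Simulation.}
Suppose the algorithm takes $R\le gd-2$ rounds. Alice knows $x$, and she shares all random bits with Bob. She simulates the algorithm, and sends Bob the labels of the hubs and every message that a hub sent to the apex. This takes $O(f^2D\log n+fb)$ bits.

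We claim that Bob can compute the state after round $j$ of the apex, of its leaves, and of all path vertices and hubs at positions of absolute value greater than $j+1$. For $j=0$, these states do not depend on $x$. For the induction step, the neighbors of such a path vertex or hub are the apex or lie at positions of absolute value greater than $j$. So Bob knows their states after round $j-1$. The apex hears only from its leaves and from the hubs, whose messages Alice has supplied.

Since $gd>R+1$, Bob obtains the labels of all $s_i$ and $t_i$. He can therefore decode each bit $x_i$ with probability at least $2/3$. The bits are independent and uniform, so by Fano's inequality Alice must send $\Omega(k)=\Omega(n/(fD))$ bits. For a large enough constant $C$, this contradicts $n\ge Cf^2D(fD\log n+b)$.
\end{proof}

\begin{thebibliography}{BFSW26}
\small

\bibitem[BFSW26]{BFSW26} S.~Bhattacharya, E.~Farokhnejad, T.~Saranurak, and H.~Wang. Connectivity oracles under vertex failures via a simple and fast low-degree Steiner forest decomposition. arXiv:2609.02388, 2026.

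\bibitem[CT07]{CT07} B.~Courcelle and A.~Twigg. Compact forbidden-set routing. In \emph{STACS}, 2007.

\bibitem[DHIN19]{DHIN19} M.~Dinitz, M.~M. Halld\'orsson, T.~Izumi, and C.~Newport. Distributed minimum degree spanning trees. In \emph{PODC}, 2019.

\bibitem[DHK+12]{DHK12} A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg, and R.~Wattenhofer. Distributed verification and hardness of distributed approximation. \emph{SIAM J. Comput.}, 41(5), 2012.

\bibitem[DK11]{DK11} M.~Dinitz and R.~Krauthgamer. Fault-tolerant spanners: better and simpler. In \emph{PODC}, 2011.

\bibitem[DP20]{DP20} R.~Duan and S.~Pettie. Connectivity oracles for graphs subject to vertex failures. \emph{SIAM J. Comput.}, 49(6), 2020.

\bibitem[DP21]{DP21} M.~Dory and M.~Parter. Fault-tolerant labeling and compact routing schemes. In \emph{PODC}, 2021.

\bibitem[GH21]{GH21} M.~Ghaffari and B.~Haeupler. Low-congestion shortcuts for graphs excluding dense minors. In \emph{PODC}, 2021.

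\bibitem[JM23]{JM23} Y.~Jiang and S.~Mukhopadhyay. Finding a small vertex cut on distributed networks. In \emph{STOC}, 2023.

\bibitem[Lon26]{Lon26} Y.~Long. Vertex-failure distance oracles and labeling schemes: compact and constant-approximate. arXiv:2610.02016, 2026.

\bibitem[LPS25]{LPS25} Y.~Long, S.~Pettie, and T.~Saranurak. Connectivity labeling schemes for edge and vertex faults via expander hierarchies. In \emph{SODA}, 2025.

\bibitem[LPS26]{LPS26} Y.~Long, S.~Pettie, and T.~Saranurak. Deterministic edge-fault-tolerant connectivity labeling schemes with nearly optimal label size. arXiv:2609.09031, 2026.

\bibitem[Lub86]{Lub86} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.}, 15(4), 1986.

\bibitem[PP22a]{PP22a} M.~Parter and A.~Petruschka. \~{O}ptimal dual vertex failure connectivity labels. In \emph{DISC}, 2022. arXiv:2208.10168.

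\bibitem[PP22b]{PP22b} M.~Parter and A.~Petruschka. Near-optimal distributed computation of small vertex cuts. In \emph{DISC}, 2022.

\bibitem[PPP24]{PPP24} M.~Parter, A.~Petruschka, and S.~Pettie. Connectivity labeling and routing with multiple vertex failures. In \emph{STOC}, 2024.

\bibitem[PR00]{PR00} D.~Peleg and V.~Rubinovich. A near-tight lower bound on the time complexity of distributed minimum-weight spanning tree construction. \emph{SIAM J. Comput.}, 30(5), 2000.

\bibitem[PT11]{PT11} D.~Pritchard and R.~Thurimella. Fast computation of small cuts via cycle space sampling. \emph{ACM Trans. Algorithms}, 7(4), 2011.

\end{thebibliography}

\end{document}
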